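# Exactly distribution-free goodness-of-fit testing for algebraic models, with an application to tail copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\xi_1,\dots,\xi_k$ be i.i.d. bounded random vectors with mean $\mu$, and consider the hypothesis $\mu\in M$ for an arbitrary set $M$. Let $d(\mu)$ be the distance from $\mu$ to the complex solution set of all polynomial equations that hold on $M$. We construct a randomized $p$-value that is exactly uniform under every null distribution and at every sample size. Its type II error decays like $\exp\{-ck\,d(\mu)^2\}$, so the rate $k^{-1/2}$ is retained at singular points of the model. For categorical data, no exactly distribution-free test does better, apart from the constant $c$. At regular points, exactness can be achieved without losing any asymptotic power relative to the chi-square test. Applied to rank patterns of block extremes, the construction yields goodness-of-fit tests for tail copulas in any dimension whose only level error is a squared bias.

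## 1. Introduction

Let $X_1,\dots,X_n$ be independent observations from an $m$-variate distribution function $F$ with continuous margins $F_1,\dots,F_m$, and put $U_{ij}=1-F_j(X_{ij})$. Suppose that the limit

$$
R(x)=\lim_{t\to\infty}t\,\mathbb P(U_{1j}\le x_j/t,\ j=1,\dots,m),\qquad x\in[0,\infty]^m\setminus\{\boldsymbol\infty\},\tag{1}
$$

exists. The function $R$ is the tail copula of $F$. It generates a measure, also written $R$, whose one-dimensional margins are Lebesgue measure on $[0,\infty)$. Given a family $\mathcal R$ of tail copulas, one wants to test whether $R\in\mathcal R$.

Can, Einmahl, Khmaladze and Laeven (2015) transform an empirical process of the extreme observations into a process with a standard Wiener limit. One table of critical values then serves all models. The null law is known only in the limit, however, and the model must be regular: a smooth positive density and invertible information matrices are required. Both restrictions come from the method. It removes the linear span of the score functions, and hence removes the model only to first order.

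We determine when both restrictions can be lifted for tests based on finitely many bounded summaries. The question is not particular to extremes. Let $\xi_1,\dots,\xi_k$ be i.i.d. in $[0,1]^N$ with mean $\mu$, and let $M\subset[0,1]^N$ be nonempty. A test of $\mu\in M$ is *exactly distribution-free* if its rejection probability is the same number $\alpha$ under all laws with mean in $M$. Define

$$
V=\{z\in\mathbb C^N: p(z)=0\text{ for every polynomial $p$ that vanishes on }M\},\qquad d(x)=\min_{z\in V}|x-z|,\tag{2}
$$

where $|\cdot|$ is the Euclidean norm. Thus $V$ is the complex Zariski closure of $M$. Our main result is a $p$-value $\Pi$ such that, for every law of $\xi_1$ and every $\alpha\in(0,1)$,

$$
\alpha\le\mathbb P(\Pi\le\alpha)\le\alpha+3k\,d(\mu)^2,\qquad
\mathbb P(\Pi>\alpha)\le\frac{14}{\alpha}\,e^{-ck\,d(\mu)^2}.\tag{3}
$$

Here $c>0$ depends only on $M$. A matching lower bound shows that the distance to the complex set $V$, rather than the distance to $M$, governs what an exactly distribution-free test can detect.

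### 1.1. More on singular models

Exactness alone is easy to obtain. If a real polynomial $p$ vanishes on $M$, a fixed number of observations can be converted into a coin with success probability $1/2+c'p(\mu)$. The randomized binomial test for such coins is exact, and it detects alternatives with $|p(\mu)|\gg k^{-1/2}$.

Near a point where $p$ vanishes to order $\nu$, this test needs a distance of order at least $k^{-1/(2\nu)}$. Such points are common. They occur where mixture components merge, where a factor disappears and where competing tree structures meet. For the trivariate nested logistic model with unknown tree (Section 6.2), the coin test needs distance $k^{-1/6}$, whereas (3) gives $k^{-1/2}$.

The usual asymptotic calibrations also fail at these points, because the limit laws of likelihood ratio and Wald statistics change there; see Drton (2009) and Drton and Xiao (2016).

### 1.2. Exact goodness-of-fit testing

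Asymptotically distribution-free transformations go back to Khmaladze (1981, 1993). Can, Einmahl and Laeven (2020) develop them for copulas with parametric margins. Tests for tail dependence models calibrated by simulation appear in de Haan, Neves and Peng (2008), Bücher and Dette (2013) and Lhaut and Segers (2024).

Conditioning gives exact tests for log-linear models (Diaconis and Sturmfels, 1998) and approximately exact tests more generally (Barber and Janson, 2022). Universal inference (Wasserman, Ramdas and Balakrishnan, 2020) is valid without regularity, but conservative. Sturma, Drton and Leung (2024) obtain asymptotically valid tests at singularities from estimates of the defining polynomials. Like the coin test, these estimates have errors of order $k^{-1/2}$ even where the polynomials are flat.

The closest work concerns similar tests. Wijsman (1958) and Linnik (1968) construct them from polynomial relations in exponential families. Hoeffding (1977) describes unbiased estimators of zero under moment constraints. McCormack (2025) reduces the existence of unbiased multinomial tests to an algebraic criterion, and Zhang, Ramdas and Wang (2024) characterize the existence of exact $p$-values for hypotheses generated by finitely many laws. For the Gaussian hypothesis $\mu_1\mu_2=0$, similar tests are given by van Garderen and van Giersbergen (2020) and Miles and Chambaz (2021). We know of no earlier result that gives the optimal rate for a general algebraic hypothesis or identifies the role of $d$.

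Section 2 reduces the tail copula problem to a problem about means. Section 3 contains the construction and the lower bound. Section 4 applies them to tail copulas and treats efficiency at regular points. Section 5 gives a Gaussian version, and Section 6 works out three models. All proofs are in Section 7.

## 2. Tail patterns and their asymptotic behavior

Divide the sample into $k$ blocks of size $b=\lfloor n/k\rfloor$ and fix a depth $L\le b$. Within a block, let $\iota(j,l)$ be the index of the observation with the $l$th largest $j$th coordinate. The *tail pattern* of the block is the partition of $\{1,\dots,m\}\times\{1,\dots,L\}$ into sets on which $\iota$ is constant. For $L=1$ it records which componentwise maxima occur together; see Dombry, Ribatet and Stoev (2018).

Choose any map from patterns to $[0,1]^N$, and let $\xi_i$ be its value in block $i$. The $\xi_i$ are i.i.d. and depend on the data only through ranks. Write $\mu_b=\mathbb E\xi_1$.

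A Poisson process with mean measure $R$ also has a pattern, defined through its $l$th smallest coordinates. Let $\mu(R)$ be the expectation of the same map under this process.

**Proposition 2.1.** *If (1) holds, then $\mu_b\to\mu(R)$ as $b\to\infty$.*

The hypothesis $R\in\mathcal R$ therefore leads to the set $M=\{\mu(R'):R'\in\mathcal R\}$.

## 3. Transforming the sample into a uniform random variable

Throughout, $k=2h$ is even; otherwise one observation is dropped. If $V=\mathbb C^N$, then $d\equiv0$ and an independent uniform variable satisfies (3). So assume $V\ne\mathbb C^N$.

We first need equations for $V$ that are well scaled at every point. For a polynomial $p$, let $\bar p$ have the conjugate coefficients. If $p$ vanishes on $V$, so does $\bar p$, since $M$ is real.

**Lemma 3.1.** *There are constants $B,D\ge1$ and finitely many polynomials $p_j$ vanishing on $V$ with the following property. For $x\in\mathbb R^N\setminus V$ one can choose $j=j(x)$, measurably in $x$, such that $p_j(x)\neq0$ and $P_x=p_j\bar p_j/|p_j(x)|^2$ satisfies*

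$$
P_x(x+z)=1+\sum_{1\le|\beta|\le D}c_\beta z^\beta,\qquad \sum_{|\beta|=l}|c_\beta|\le\Big(\frac B{d(x)}\Big)^l,\quad l=1,\dots,D.\tag{4}
$$

Each $P_x$ has real coefficients, is nonnegative on $\mathbb R^N$ and vanishes on $V$. Put $\lambda=1/(16N)$ and fix $\varepsilon>0$ with

$$
\varepsilon\le\frac1{DN},\qquad 26BD^{3/2}N\sqrt\varepsilon\le\lambda.\tag{5}
$$

Let $s(x)=\varepsilon h\,d(x)^2$, and call $x$ *active* if $s(x)\ge8$. For active $x$, let $K(x)$ be the largest odd integer not exceeding $s(x)$, and set

$$
Q_x=(1-P_x)^{K(x)},\qquad \delta(x)=e^{-s(x)/16}.
$$

For inactive $x$, set $Q_x=0$ and $\delta(x)=1$. On $[0,1]^N$ we have $d(x)^2\le N$, so $Q_x$ has degree at most $h$. Define a probability density on $(0,1)$ by

$$
\kappa(t\mid x)=\delta(x)+\frac{1-\delta(x)}{\delta(x)}\,\mathbf 1\{t\le\delta(x)\}.
$$

It is uniform for inactive $x$, and concentrates near zero when $x$ is far from $V$.

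Polynomials in $\mu$ have unbiased estimators. For $z^\beta=z_{a_1}\cdots z_{a_l}$, let $\mathcal U_\beta(y_1,\dots,y_h)$ be the average of $y_{i_1a_1}\cdots y_{i_la_l}$ over all $l$-tuples of distinct indices, with $\mathcal U_0=1$. For $I\subset\{1,\dots,k\}$ of size $h$, let $x_I$ be the mean of $(\xi_i)_{i\in I}$. Expand $Q_{x_I}(x_I+z)=\sum_\beta q_\beta z^\beta$ and put

$$
\widehat Q_I=\sum_\beta q_\beta\,\mathcal U_\beta\big((\xi_i-x_I)_{i\notin I}\big).
$$

Then

$$
\mathbb E\big[\widehat Q_I\mid(\xi_i)_{i\in I}\big]=Q_{x_I}(\mu).\tag{6}
$$

Finally, let $\mathbb E^*$ denote the average over all such $I$, with the sample held fixed, and define

$$
f(t)=1+\mathbb E^*\Big[\big\{\kappa(t\mid x_I)-1\big\}\big(1-\widehat Q_I\big)\Big],\qquad 0<t<1.\tag{7}
$$

**Theorem 3.2.** *For every sample in $[0,1]^N$, the function $f$ is a probability density. Let $\Pi$ have conditional density $f$ given the sample. Then (3) holds with $c=\varepsilon/64$, for every even $k$, every law on $[0,1]^N$ and every $\alpha\in(0,1)$. In particular, $\Pi$ is exactly uniform whenever $\mu\in M$.*

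**Remark.** For active $x_I$, the factor $1-\widehat Q_I$ has conditional mean zero under the null hypothesis. This gives exactness. The same factor is typically very close to one, which gives power. The expression inside (7) can be large and negative for a single split, and the main step is to show that averaging over splits restores positivity. Localizing with one half of a sample and estimating a polynomial with the other half is a device from the estimation of nonsmooth functionals; see Cai and Low (2011).

The next result is a complex version of the inequality of Chapman and Robbins (1951). It shows that $d$ cannot be replaced by a substantially larger distance.

**Theorem 3.3.** *Suppose the $\xi_i$ take values in $\{0,e_1,\dots,e_N\}$, where the $e_j$ are the unit vectors, and $M$ is a set of possible means. Consider any test, possibly randomized, whose rejection probability $\gamma(\mu)$ equals $\alpha$ on $M$. Let $\eta>0$ be the smallest of the $N+1$ cell probabilities at $\mu$, and put $a=(N+1)k\,d(\mu)^2/\eta$. Then*

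$$
|\gamma(\mu)-\alpha|\le\tfrac12(e^a-1)^{1/2},\qquad 1-\gamma(\mu)\ge(1-\alpha)^2e^{-a}.
$$

Thus, away from the boundary of the simplex, exactly distribution-free tests can have power tending to one along $\mu_k$ if and only if $k\,d(\mu_k)^2\to\infty$. If $M$ satisfies no polynomial equation, all such tests are trivial.

**Remark.** For unions of real affine subspaces, and for matrices of bounded rank, $d$ is the ordinary distance to the real points of $V$. In general it can be much smaller. Take the cusp $M=\{(\frac14+t^2,\frac14+t^3):|t|\le\frac14\}$ and $\mu=(\frac14-u,\frac14)$ with $u>0$ small. The distance to $M$ is $u$, but the choice $t=\mathrm i\sqrt u$ gives $d(\mu)\le u^{3/2}$. No exactly distribution-free test detects $u=o(k^{-1/3})$.

## 4. Goodness-of-fit testing

Return to the setting of Section 2, and let $\varrho_b=|\mu_b-\mu(R)|$. Since $d$ is 1-Lipschitz, Theorem 3.2 gives the following.

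**Corollary 4.1.** *Let $\mathcal R$ be any nonempty family of $m$-variate tail copulas, and compute $\Pi$ from the $k$ block patterns. If $R\in\mathcal R$, then*

$$
0\le\mathbb P(\Pi\le\alpha)-\alpha\le3k\varrho_b^2,\qquad\alpha\in(0,1).
$$

*For arbitrary $R$,*

$$
\mathbb P(\Pi>\alpha)\le14\alpha^{-1}\exp\big\{-ck\,[d(\mu(R))-\varrho_b]_+^2\big\}.
$$

The requirement $k\varrho_b^2\to0$ is the counterpart of the bias condition B3 of Can et al. (2015). There is no other source of level error, and no density, parameter estimator or identifiability is needed. If a model is specified for the copula itself, one can take $M$ to be its set of values $\mu_b$. The bias then disappears, and $\Pi$ is exactly uniform whatever the margins.

The constant $c$ is small, so $\Pi$ is not efficient. We next show that, at regular points, this is not a cost of exactness.

Let $p=(p_1,\dots,p_r)^\top$ be any vector of real polynomials vanishing on $M$, with Jacobian $\dot p$. Put $\Omega(y,S)=\dot p(y)S\dot p(y)^\top$. A mean and covariance pair $(\mu,\Sigma)$ is called *regular* if the following hold.

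**A1.** $p(\mu)=0$, and all real zeros of $p$ near $\mu$ belong to $V$.

**A2.** $\Omega(\mu,\Sigma)$ is invertible.

Let $\bar\xi$ and $S_k$ be the sample mean and covariance matrix, with divisor $k$. The chi-square test rejects when

$$
W_k=k\,p(\bar\xi)^\top\Omega(\bar\xi,S_k)^{-1}p(\bar\xi)
$$

exceeds $\chi_\alpha$, the upper $\alpha$-quantile of the $\chi^2_r$ distribution. We set $W_k=0$ if the matrix is singular.

**Theorem 4.2.** *For each $\alpha\in(0,1)$ there are randomized tests $\varphi_k$ with the following properties. In (ii) and (iii), the law of $\xi_1$ may depend on $k$, with mean $\mu_k$ and covariance $\Sigma_k$.*

(i) *$\mathbb E\varphi_k=\alpha$ for every even $k$ and every law with mean in $M$.*

(ii) *$\mathbb E\varphi_k\to1$ whenever $k\,d(\mu_k)^2\to\infty$.*

(iii) *$\mathbb E\,|\varphi_k-\mathbf 1\{W_k>\chi_\alpha\}|\to0$ whenever $(\mu_k,\Sigma_k)$ converges to a regular pair.*

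**Remark.** The tests are randomized, we have not optimized their constants, and (7) is expensive to compute. The optimality statements concern the chosen summaries $\xi_i$. They do not say that a fixed depth $L$ retains all information about $R$.

## 5. Gaussian extension

The construction also applies to a Gaussian mean, the limit experiment of a regular asymptotically normal estimator. Any known nonsingular covariance reduces to the following case by a linear map.

**Theorem 5.1.** *Let $M\subset\mathbb R^N$ be nonempty, let $k>0$, and observe $Y\sim\mathcal N(\mu,I/(4k))$. There is a randomized $p$-value satisfying (3) for all $\mu\in\mathbb R^N$ and $\alpha\in(0,1)$, with $c>0$ depending only on $M$.*

Hence every algebraic hypothesis about a Gaussian mean has a similar, unbiased test whose type II error is exponentially small in $k\,d(\mu)^2$.

## 6. Examples

### 6.1. The logistic model

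Let $R(x,y)=x+y-(x^{1/\theta}+y^{1/\theta})^\theta$ with $0<\theta<1$. This is Model 2 of Can et al. (2015). For $l=1,\dots,N$, let the $l$th coordinate of $\xi$ indicate that the observation with the largest first coordinate has the $l$th largest second coordinate.

Up to a common scale factor, the Poisson process has points $\Gamma_i(E_{i1}^\theta,E_{i2}^\theta)$. Here the $\Gamma_i$ are unit-rate Poisson arrivals and the $E_{ij}$ are independent standard exponentials. Given the $\Gamma_i$, the two orderings are independent size-biased permutations of the weights $\Gamma_i^{-1/\theta}$. Hence $\mu_l(R)$ is the expectation of the $l$th normalized weight in size-biased order.

By Perman, Pitman and Yor (1992), this weight is $B_l\prod_{i<l}(1-B_i)$, with independent $B_i\sim\mathrm{Beta}(1-\theta,i\theta)$. Therefore

$$
\mu_l(R)=\frac{(1-\theta)\,(l-1)!\,\theta^{l-1}}{\prod_{i=0}^{l-1}(1+i\theta)} .
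$$

So $V$ is a rational curve. For $N=2$ it is the conic $\mu_2(2-\mu_1)=\mu_1(1-\mu_1)$.

### 6.2. The nested logistic model with unknown tree

Let $m=3$. In the nested logistic model (Tawn, 1990), one pair of coordinates is logistic with parameter $\theta_1$, and the other two pairs are logistic with parameter $\theta_2$, where $0<\theta_1\le\theta_2<1$. Suppose it is not known which pair is the special one.

For each of the three pairs, let $\xi$ record whether its two block maxima occur in the same observation. By Section 6.1, $\mu(R)$ is a permutation of $(1-\theta_1,1-\theta_2,1-\theta_2)$. Thus $V$ is the union of the three planes $z_i=z_j$, and

$$
d(\mu)=\min_{i<j}|\mu_i-\mu_j|/\sqrt2 .
$$

The planes meet along the symmetric logistic model. Every polynomial that vanishes on $V$ vanishes there to order at least three. Corollary 4.1 nevertheless gives the rate $k^{-1/2}$ uniformly, provided the bias is of no larger order.

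### 6.3. Factor models

Let $R$ be the mean measure of the points $(\Gamma_{s,i}/a_{js})_{j\le m}$, $s\le q$, $i\ge1$. The $q$ arrival sequences are independent, $a_{js}\ge0$ and $\sum_sa_{js}=1$. For finite $x$, this gives $R(x)=\sum_s\min_ja_{js}x_j$; see Einmahl, Krajina and Segers (2012). There is no density, and the parameters are not identifiable when two factors are proportional.

The pattern is determined by linear inequalities among the $\Gamma_{s,i}$ with $i\le L$. Writing these in terms of exponential spacings, each pattern probability becomes $(qL)!$ times the volume of a finite union of polytopes. It is therefore a piecewise rational function of $(a_{js})$. Consequently $M$ is semialgebraic, and $V$ has dimension at most $m(q-1)$ (Bochnak, Coste and Roy, 1998, Section 2.8). Corollary 4.1 covers all parameter values, including those with redundant factors.

## 7. Proofs

**Proof of Proposition 2.1.** The point processes with atoms $bU_1,\dots,bU_b$ converge weakly to the Poisson process with mean measure $R$ (Resnick, 1987, Proposition 3.21). The margins of $R$ are Lebesgue measure. So, almost surely, each coordinate of the limit takes infinitely many finite values, which are distinct and do not accumulate.

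The pattern of such a configuration is determined by finitely many points in a compact set $\{x:\min_jx_j\le T\}$, and small perturbations of these points leave it unchanged. The continuous mapping theorem completes the proof. ∎

**Proof of Lemma 3.1.** We use generic projections, as do Ji, Kollár and Shiffman (1992). We also use the following consequence of the theorems of Bishop (1964) and Chow; see Chirka (1989, Section 15.5). Every sequence of algebraic subsets of complex projective space, of pure dimension $r$ and bounded degree, has a subsequence that converges in the Hausdorff metric to an algebraic set of dimension $r$.

Let $X$ be an irreducible component of $V$, of dimension $r<N$. We claim that there are finitely many polynomials vanishing on $X$, and a constant $c_0>0$, such that for each $x\notin X$ one of them has no zero in the open complex ball of radius $c_0\operatorname{dist}(x,X)$ about $x$.

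For a generic surjective linear map $\pi:\mathbb C^N\to\mathbb C^{r+1}$, the restriction of $\pi$ to $X$ is finite and $\pi(X)$ is a hypersurface. Choose a dense sequence $\pi_1,\pi_2,\dots$ of such maps. Composing $\pi_j$ with an equation of $\pi_j(X)$ gives a polynomial $u_j$ whose zero set is $X+\ker\pi_j$.

Suppose the claim fails. Then there are $x_n\notin X$, with $d_n=\operatorname{dist}(x_n,X)$, such that each of $u_1,\dots,u_n$ has a zero within $d_n/n$ of $x_n$. The projective closures $X_n$ of $(X-x_n)/d_n$ have a common dimension and degree, and they miss the open unit ball. Along a subsequence they converge to an algebraic set $X_\infty$ of dimension $r$ with $0\notin X_\infty$.

The projective closure of a generic linear subspace through $0$ of codimension $r+1$ misses $X_\infty$. This is an open condition, so it holds for some $\ker\pi_j$. By compactness, there is $\tau>0$ such that $w+\ker\pi_j$ misses $X_n$ for all $|w|\le\tau$ and all large $n$ in the subsequence. Hence $u_j$ has no zero within $\tau d_n$ of $x_n$. This contradiction proves the claim.

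Form all products of one such polynomial for each component of $V$. This gives finitely many $p_j$, of degree at most $D/2$ say. With $c_0$ now the smallest of the constants, for every real $x\notin V$ some $p_j$ has no zero in the open ball of radius $\rho=c_0d(x)$ about $x$. Let $j(x)$ be the first such index.

For $|z|\le\rho$, the polynomial $\zeta\mapsto p_j(x+\zeta z)/p_j(x)$ equals one at zero and has all its roots in $|\zeta|\ge1$. Its modulus at $\zeta=1$ is therefore at most $2^{D/2}$. The same holds for $\bar p_j$, because $x$ is real. So $|P_x(x+z)|\le2^D$ for $|z|\le\rho$.

Cauchy's estimate gives $|c_\beta|\le2^D(\sqrt N/\rho)^{|\beta|}$. There are at most $N^l$ indices with $|\beta|=l$, so (4) holds with $B=\max(1,2^DN^{3/2}/c_0)$. ∎

Two estimates prepare the proof of Theorem 3.2. The first is a vector version of a bound for elementary symmetric polynomials; compare Gopalan and Yehudayoff (2020).

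**Lemma 7.1.** *If $y_1,\dots,y_h\in[-1,1]^N$ have mean $\bar y$ and $1\le l=|\beta|\le h$, then*

$$
|\mathcal U_\beta(y_1,\dots,y_h)|\le(13a)^l,\qquad a=\sqrt N\,|\bar y|+N\sqrt{l/h}.
$$

*Proof.* With $(h)_l=h!/(h-l)!$, we have

$$
\prod_{i=1}^h(1+w^\top y_i)=\sum_{|\beta|\le h}\frac{(h)_{|\beta|}}{\beta!}\,\mathcal U_\beta\,w^\beta,\qquad w\in\mathbb C^N.
$$

Use $|1+\zeta|\le\exp(\operatorname{Re}\zeta+|\zeta|^2/2)$. When all $|w_j|$ equal $\tau=l/(ha)$, the modulus of the product is at most

$$
\exp\big(h\tau\sqrt N|\bar y|+h\tau^2N^2/2\big)\le e^{3l/2}.
$$

Cauchy's estimate, together with $\beta!\le l^l$ and $(h)_l\ge(h/e)^l$, gives $|\mathcal U_\beta|\le(e^{5/2}a)^l$. ∎

**Lemma 7.2.** *For active $x$ and all $z\in\mathbb C^N$,*

$$
|Q_x(x+z)|\le e^{-K(x)}e^{\lambda h|z|^2}.\tag{8}
$$

*If $x_I$ is active and $\Delta=h|x_I-\bar\xi|^2$, then*

$$
|\widehat Q_I|\le e^{-K(x_I)}e^{4\lambda\Delta}.\tag{9}
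$$

*Proof.* Write $K=K(x)$ and $d=d(x)$. For a polynomial with coefficients $q_\beta$ about $x$, let $\|\cdot\|_t=\sum_\beta|q_\beta|t^{|\beta|}$. This norm is submultiplicative. By (4) and the inequality $e^u-1\le e^{2u}/4$,

$$
\|1-P_x\|_t\le e^{BDt/d}-1\le\tfrac14e^{2BDt/d},\qquad \|Q_x\|_t\le4^{-K}e^{2BDKt/d}.
$$

For $v\ge0$, take $t=13(\sqrt Nv+N\sqrt{DK/h})$. Since $1/d\le\sqrt{\varepsilon h/K}$, condition (5) yields

$$
2BDKt/d\le26BD^{3/2}N\sqrt\varepsilon\,\big(v\sqrt{hK}+K\big)\le\lambda(hv^2+2K).
$$

As $\log4-2\lambda>1$, it follows that $\|Q_x\|_t\le e^{-K}e^{\lambda hv^2}$. Taking $v=|z|$ proves (8).

For (9), let $x=x_I$. The vectors $\xi_i-x_I$, $i\notin I$, have mean $2(\bar\xi-x_I)$. With $v=2|\bar\xi-x_I|$, Lemma 7.1 bounds each $|\mathcal U_\beta|$ with $|\beta|\le DK$ by $t^{|\beta|}$. Hence $|\widehat Q_I|\le\|Q_x\|_t$. ∎

**Proof of Theorem 3.2.** Let $x$ be the mean of $h$ draws from $[0,1]^N$, with or without replacement, and let $y$ be its expectation. Hoeffding (1963) gives $\mathbb P\{h(x_j-y_j)^2>u\}\le2e^{-2u}$ for each coordinate $j$. Integrating this bound and using convexity,

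$$
\mathbb E\exp\{h|x-y|^2/(2N)\}\le2.\tag{10}
$$

Also, since $d$ is 1-Lipschitz,

$$
\tfrac12s(y)-\varepsilon h|x-y|^2\le s(x)\le2s(y)+2\varepsilon h|x-y|^2.\tag{11}
$$

*Step 1: $f$ is a density.* Clearly $\int_0^1f=1$. Fix the sample, and write $s_*=s(\bar\xi)$ and $\Delta=h|x_I-\bar\xi|^2$. Since $|\kappa-1|\le1/\delta$,

$$
|f(t)-\mathbb E^*\kappa(t\mid x_I)|\le\mathbb E^*\big[|\widehat Q_I|/\delta(x_I)\big].
$$

Only active $x_I$ contribute to the right-hand side. For these, $s=s(x_I)\ge8$ and $K(x_I)>s-2$. So (9) and (11) give

$$
\frac{|\widehat Q_I|}{\delta(x_I)}\le e^{2-15s/16+4\lambda\Delta}\le e^{-2-s/4+4\lambda\Delta}\le e^{-2-s_*/8}\,e^{(4\lambda+\varepsilon/4)\Delta}.
$$

Because $4\lambda+\varepsilon/4\le1/(2N)$, (10) implies

$$
|f(t)-\mathbb E^*\kappa(t\mid x_I)|\le2e^{-2}e^{-s_*/8}.\tag{12}
$$

On the other hand, $\kappa(t\mid x)\ge\delta(x)\ge e^{-s(x)/16}$ for all $x$, and (10) gives $\mathbb E^*\Delta\le2N\log2$. By Jensen's inequality and (11),

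$$
\mathbb E^*\kappa(t\mid x_I)\ge\exp\{-s_*/8-\varepsilon\,\mathbb E^*\Delta/8\}\ge\tfrac12e^{-s_*/8}.\tag{13}
$$

Since $2e^{-2}<1/2$, (12) and (13) show that

$$
0\le f(t)\le2\,\mathbb E^*\kappa(t\mid x_I).\tag{14}
$$

*Step 2: exactness and unbiasedness.* Put $G(x)=\int_0^\alpha\kappa(t\mid x)\,dt-\alpha$. As $\kappa$ is nonincreasing in $t$, we have $0\le G\le1$. Moreover, $G(x)=0$ for inactive $x$. Let $x$ now denote the mean of $\xi_1,\dots,\xi_h$. By (6) and (7),

$$
\mathbb P(\Pi\le\alpha)=\alpha+\mathbb E\big[G(x)\{1-Q_x(\mu)\}\big].\tag{15}
$$

For active $x$, we have $1-Q_x(\mu)=1-\{1-P_x(\mu)\}^{K(x)}$. This is nonnegative, because $P_x(\mu)\ge0$ and $K(x)$ is odd. It vanishes if $\mu\in V$.

*Step 3: alternatives near $V$.* The upper bound $\alpha+3k\,d(\mu)^2$ is trivial if $h\,d(\mu)^2>1$, and Step 2 covers $d(\mu)=0$. In the remaining case, choose $z\in V$ with $|z-\mu|=d(\mu)$.

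For active $x$, the polynomial $1-Q_x$ is divisible by $p_j\bar p_j$, and both factors vanish at $z$. Hence $\zeta\mapsto1-Q_x(z+\zeta(\mu-z))$ has a zero of order at least two at $\zeta=0$. On the disc $|\zeta|\le\{\sqrt h\,d(\mu)\}^{-1}$, the argument of $Q_x$ lies within $2/\sqrt h$ of $\mu$. The Schwarz lemma and (8) therefore give

$$
1-Q_x(\mu)\le h\,d(\mu)^2\big\{1+e^{8\lambda}e^{2\lambda h|x-\mu|^2}\big\}.
$$

By (10), the last term of (15) is at most $(1+2e^{1/2})h\,d(\mu)^2\le3k\,d(\mu)^2$.

*Step 4: type II error.* We have

$$
\int_\alpha^1\kappa(t\mid x)\,dt\le\delta(x)+\mathbf 1\{\delta(x)>\alpha\}\le2\delta(x)/\alpha ,
$$

and $\delta(x)\le e^{1/2-s(x)/16}$ for all $x$. Using (14), (11) and (10),

$$
\mathbb P(\Pi>\alpha)\le\frac4\alpha\,\mathbb E\,\delta(x)\le\frac{8e^{1/2}}\alpha\,e^{-s(\mu)/32}.
$$

Since $s(\mu)/32=\varepsilon k\,d(\mu)^2/64$, this completes the proof. ∎

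**Proof of Theorem 3.3.** Let $\varphi$ be the test, and let $c_i\in\{0,\dots,N\}$ be the cell of $\xi_i$. For $z\in\mathbb C^N$, put $z_0=1-\sum_{j\ge1}z_j$, define $\mu_0$ likewise, and let $\Lambda_z=\prod_iz_{c_i}/\mu_{c_i}$.

The function $z\mapsto\mathbb E_\mu[\varphi\Lambda_z]$ is a polynomial. It equals $\alpha$ on $M$, and hence on $V$. Take $z\in V$ nearest to $\mu$. Then $\mathbb E_\mu\Lambda_z=1$ and

$$
\mathbb E_\mu|\Lambda_z|^2=\Big(1+\sum_{j=0}^N\frac{|z_j-\mu_j|^2}{\mu_j}\Big)^k\le e^a .
$$

Both bounds follow by applying the Cauchy–Schwarz inequality to

$$
\alpha-\gamma(\mu)=\mathbb E_\mu[(\varphi-\gamma(\mu))(\Lambda_z-1)],\qquad 1-\alpha=\mathbb E_\mu[(1-\varphi)\Lambda_z].\qquad∎
$$

**Proof of Theorem 4.2.** Let $\varphi^\circ=\int_0^\alpha f$ be the test of Theorem 3.2. Let $\mathcal O$ be the interior of the set of pairs $(y,S)$, with $S$ symmetric, for which $\Omega=\Omega(y,S)$ is positive definite and

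$$
d(y)^2\le2N\,p(y)^\top\Omega^{-1}p(y).\tag{16}
$$

Every regular pair belongs to $\mathcal O$. Indeed, near such a pair, A1, A2 and the implicit function theorem give $d(y)^2\le2p^\top(\dot p\dot p^\top)^{-1}p$. Also $\Omega\le N\dot p\dot p^\top$ there, because $\|\Sigma\|\le N/4$.

Fix a smooth $\omega$ with values in $[0,1]$ and compact support in $\mathcal O$. Fix a smooth $g:\mathbb R^r\to[0,1]$ that equals one outside a compact set and satisfies $\mathbb Eg(Z)=\alpha$, where $Z$ is standard normal. We construct an exact test that differs by $O(k^{-1/2})$, uniformly over all samples, from

$$
\omega(\bar\xi,S_k)\,g\big(\Omega(\bar\xi,S_k)^{-1/2}\sqrt k\,p(\bar\xi)\big)+\{1-\omega(\bar\xi,S_k)\}\varphi^\circ.\tag{17}
$$

*Step 1: Stein's equation.* Following Barbour (1990), let

$$
H(t)=\int_0^1\mathbb E\nabla g\big(ut+\sqrt{1-u^2}Z\big)\,du .
$$

Differentiation in $u$ and Gaussian integration by parts give $t^\top H-\operatorname{div}H=g-\alpha$. The function $H$ and its derivatives are bounded. So is $|t|\,\|\nabla H(t)\|$, because $\nabla^2g$ has compact support.

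Define $\Psi(t,y,S)=\omega(y,S)\,\Omega^{-1/2}H(\Omega^{-1/2}t)$, with $\Psi=0$ outside $\mathcal O$. Then $\Psi$, its first derivatives and its second derivatives in $t$ are bounded, and

$$
t^\top\Psi-\operatorname{tr}(\Omega\,\partial_t\Psi)=\omega\,\{g(\Omega^{-1/2}t)-\alpha\}.\tag{18}
$$

*Step 2: the first term of (17).* Let $D'$ be the degree of $p$. Let $\psi$ be the symmetric function of $D'$ vectors that is affine in each argument and satisfies $\psi(y,\dots,y)=p(y)$. For an index set $J$ of size $D'$, let $y_{-J}$ and $S_{-J}$ be the mean and covariance of the observations outside $J$. With $\operatorname{Ave}$ denoting the average over $J$, put

$$
T=\sqrt k\,\operatorname{Ave}\,\psi(\xi_J)^\top\Psi\big(\sqrt k\,p(y_{-J}),y_{-J},S_{-J}\big).
$$

The two factors are independent and $\mathbb E\psi(\xi_J)=p(\mu)$. So $\mathbb ET=0$ when $\mu\in M$.

Write $t=\sqrt k\,p(\bar\xi)$ and $v_J=\sum_{i\in J}(\xi_i-\bar\xi)$. Uniformly over samples, $(y_{-J},S_{-J})=(\bar\xi,S_k)+O(k^{-1})$ and

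$$
\sqrt k\,p(y_{-J})=t-k^{-1/2}\dot p(\bar\xi)v_J+O(k^{-3/2}).
$$

Averages over distinct indices differ from averages over all indices by $O(k^{-1})$. Hence

$$
\operatorname{Ave}\psi(\xi_J)=p(\bar\xi)+O(k^{-1}),\qquad \operatorname{Ave}\psi(\xi_J)v_J^\top=\dot p(\bar\xi)S_k+O(k^{-1}).
$$

A Taylor expansion of $\Psi$ now shows that $T$ equals the left-hand side of (18), evaluated at $(t,\bar\xi,S_k)$, up to $O(k^{-1/2})$.

*Step 3: the second term of (17).* Let $S_I$ be the covariance of the half-sample $I$, and put

$$
T'=\mathbb E^*\big[\{1-\omega(x_I,S_I)\}\,G(x_I)(1-\widehat Q_I)\big].
$$

By (6), $\mathbb ET'=0$ when $\mu\in M$. We have $\mathbb E^*|\omega(x_I,S_I)-\omega(\bar\xi,S_k)|^2=O(k^{-1})$, and (9) and (10) give $\mathbb E^*\widehat Q_I^{\,2}\le2$. By the Cauchy–Schwarz inequality,

$$
T'=\{1-\omega(\bar\xi,S_k)\}(\varphi^\circ-\alpha)+O(k^{-1/2}).
$$

*Step 4: conclusion.* Steps 2 and 3 show that $\alpha+T+T'$ is within a deterministic $\eta_k=O(k^{-1/2})$ of (17), which lies in $[0,1]$. Therefore

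$$
\varphi=\alpha+\frac{T+T'}{1+\eta_k/\min(\alpha,1-\alpha)}
$$

lies in $[0,1]$, has exact size $\alpha$, and is within $O(k^{-1/2})$ of (17). For $k\le D'$ use the constant test $\alpha$.

Choose $\omega_j$ eventually equal to one on each compact subset of $\mathcal O$. Choose $g_j$ as above, equal to zero for $|t|^2\le\chi_\alpha-1/j$ and to one for $|t|^2\ge\chi_\alpha+1/j$. Let $j=j(k)\to\infty$ so slowly that the uniform distance between $\varphi$ and (17) still tends to zero. Call the resulting test $\varphi_k$. It satisfies (i).

Suppose $k\,d(\mu_k)^2\to\infty$. Then $\varphi^\circ\to1$ and $k\,d(\bar\xi)^2\to\infty$ in probability. By (16), with probability tending to one, the value of $g_j$ in (17) is one whenever $\omega_j(\bar\xi,S_k)>0$. This proves (ii).

In the setting of (iii), $\omega_j(\bar\xi,S_k)=1$ with probability tending to one. Every subsequence has a further subsequence along which $W_k$ either diverges in probability or converges to a possibly noncentral chi-square law. Hence $\mathbb P(|W_k-\chi_\alpha|\le1/j)\to0$, and (iii) follows. ∎

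**Proof of Theorem 5.1.** Lemma 3.1 and (8) do not use boundedness of $M$ or integrality of $h$. Put $h=k/2$, and let $Z,Z'$ be independent standard normal vectors, independent of $Y$. The vectors

$$
x=Y+\frac Z{2\sqrt k},\qquad x'=Y-\frac Z{2\sqrt k}
$$

are independent, each with law $\mathcal N(\mu,I/(4h))$. In (7), replace $x_I$ by $x$, let $\mathbb E^*$ be expectation over $Z$, and replace $\widehat Q_I$ by

$$
\widehat Q=\mathbb E_{Z'}\,Q_x\Big(x'+\frac{\mathrm iZ'}{2\sqrt h}\Big).
$$

The mean value property of polynomials gives $\mathbb E[\widehat Q\mid x]=Q_x(\mu)$, which replaces (6). The Gaussian tail bound gives (10), both for $x-Y$ and for $x-\mu$.

By (8), inequality (9) holds with $\Delta=h|x-Y|^2$ and the extra factor $\mathbb Ee^{\lambda|Z'|^2/4}\le1.1$. Since $1.1\cdot2e^{-2}<1/2$, (14) remains valid. Steps 2–4 of the proof of Theorem 3.2 then apply without change. ∎
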